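\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\P{\mathbb P}
\def\D{\mathcal D}
\def\E{\mathcal E}
\def\r{\mathbf r}
\def\z{\mathbf z}
\DeclareMathOperator{\artanh}{artanh}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}

\begin{document}
\title{Density of the finiteness property\\ in number systems of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the proportion $\varrho_d$ of the $d$-dimensional Schur--Cohn region occupied by shift radix systems with the finiteness property. By results of Akiyama, Brunotte, Peth\H{o} and Thuswaldner, it is the density of canonical number systems among expanding polynomials of degree $d+1$, and of bases with property (F) among Pisot numbers of that degree. We prove that $124^{-d}\le\varrho_d\le d^{-3/16+o(1)}$ for large $d$. Thus both densities tend to zero, and the $d$-th root of the measure of the finiteness region has exact order $d^{-1/2}$. The lower bound comes from a new sufficient condition for finiteness. The upper bound holds also for negative Pisot bases.
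\end{abstract}

\section{Introduction}

A basic requirement on a number system is that arithmetic operations should not lead out of the set of finite expansions. For R\'enyi expansions in a base $\beta>1$, this is expressed by property (F) of Frougny and Solomyak~\cite{FruSo}: every non-negative element of $\Z[1/\beta]$ has a finite expansion. Only Pisot numbers can have this property. Similarly, a monic polynomial $f\in\Z[X]$ defines a canonical number system (CNS) if every class of $\Z[X]/(f)$ contains a polynomial with coefficients in $\{0,1,\dots,|f(0)|-1\}$. Such an $f$ must be expanding, i.e.\ its roots lie outside the closed unit disc. Neither necessary condition is sufficient.

Akiyama, Borb\'ely, Brunotte, Peth\H{o} and Thuswaldner~\cite{I} showed that both notions are governed by one set $\D_d^0\subset\R^d$, the set of shift radix systems with the finiteness property. Up to a null set, it lies in the Schur--Cohn region $\E_d$ of contractive polynomials. The set $\D_d^0$ is complicated already for $d=2$, see~\cite{II,Survey}, and so one asks how large it is. The number of CNS polynomials of degree $d+1$ with constant term $M$ is asymptotic to $\lambda_d(\D_d^0)M^d$ as $M\to\infty$, where $\lambda_d$ is the Lebesgue measure~\cite{III}. The same holds for the number of Pisot numbers of degree $d+1$ and trace $M$ with property (F), see~\cite{IV}. If one counts all expanding polynomials, resp.\ all Pisot numbers, the constant becomes $\lambda_d(\E_d)$. In both settings, the density of the finiteness property is therefore
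$$
\varrho_d=\frac{\lambda_d(\D_d^0)}{\lambda_d(\E_d)}\,.
$$

These results leave open how the density behaves when the degree grows, and in particular whether it tends to zero. We know of no earlier upper bound that tends to zero. As for lower bounds, the classical sufficient conditions for finiteness require the coefficients to be monotone, or to have sum of moduli at most one, see~\cite{FruSo,Hollander,II}. They cover a set of measure $d^{-d}e^{O(d)}$, which is a proportion $d^{-d/2}e^{O(d)}$ of $\E_d$.

In this article we prove that
\begin{equation}\label{eq:main}
124^{-d}\le\varrho_d\le d^{-3/16+o(1)}\qquad\hbox{for large }d\,.
\end{equation}
This settles the limit of $\varrho_d$ and determines $\lambda_d(\D_d^0)^{1/d}$ up to a constant factor. We do not determine the true rate of decay between the two bounds in~\eqref{eq:main}.

Section~\ref{sec:srs} contains the definitions and the obstruction to finiteness caused by a positive root. In Section~\ref{sec:schur} we describe the uniform measure on $\E_d$. The lower bound is proved in Section~\ref{sec:lower} and the upper bound in Section~\ref{sec:upper}. In Section~\ref{sec:density} we return to number systems, including those with a negative base.

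\section{Shift radix systems}\label{sec:srs}

For $\r=(r_0,\dots,r_{d-1})\in\R^d$, the shift radix system $\tau_\r:\Z^d\to\Z^d$ is given by
$$
\tau_\r(\z)=(z_1,\dots,z_{d-1},-\lfloor\r\cdot\z\rfloor)\,,\qquad \z=(z_0,\dots,z_{d-1})\,.
$$
Its orbits correspond to the integer sequences $(z_n)$ satisfying
\begin{equation}\label{eq:orbit}
0\le z_n+p_1z_{n-1}+\cdots+p_dz_{n-d}<1\,,\qquad\hbox{where }\ p_i=r_{d-i}\,.
\end{equation}
Put $\chi_\r(X)=X^d+r_{d-1}X^{d-1}+\cdots+r_0$ and
\begin{align*}
\D_d^0&=\{\r\in\R^d\mid\hbox{every orbit of $\tau_\r$ reaches }\mathbf 0\}\,,\\
\E_d&=\{\r\in\R^d\mid\hbox{all roots of $\chi_\r$ have modulus less than }1\}\,.
\end{align*}
The set $\D_d^0$ is Borel by its definition. We use two facts from~\cite{I}: if $\r\in\E_d$, then all orbits of $\tau_\r$ are eventually periodic; and $\D_d^0$ is contained in the closure of $\E_d$. As $\E_d$ is semialgebraic, its boundary has measure zero.

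The following obstruction is well known. We include its short proof.

\begin{lem}\label{l:positive}
If $\r\in\D_d^0$, then $\chi_\r$ has no positive root.
\end{lem}

\begin{proof}
Suppose that $\chi_\r(X)=(X-x)(u_0+u_1X+\cdots+u_{d-1}X^{d-1})$ with $x>0$, and put $\mathbf u=(u_0,\dots,u_{d-1})$. For every $\z\in\Z^d$ we have
$$
\mathbf u\cdot\tau_\r(\z)-x\,\mathbf u\cdot\z=\r\cdot\z-\lfloor\r\cdot\z\rfloor\ge0\,.
$$
Taking $\z=(0,\dots,0,1)$, we get $\mathbf u\cdot\tau_\r^k(\z)\ge x^k>0$ for all $k$.
\end{proof}

\section{The Schur--Cohn region}\label{sec:schur}

For a monic polynomial $\Phi_k$ of degree $k$, write $\Phi_k^*(X)=X^k\Phi_k(1/X)$. Given $\alpha_1,\dots,\alpha_d\in(-1,1)$, define $\Phi_0=1$ and
\begin{equation}\label{eq:szego}
\Phi_k=X\Phi_{k-1}+\alpha_k\Phi_{k-1}^*\,,\qquad\hbox{so that}\qquad
\Phi_k^*=\Phi_{k-1}^*+\alpha_kX\Phi_{k-1}\,.
\end{equation}
By the classical Schur--Cohn criterion, every $\Phi_k$ has all its roots in the open unit disc, and the relation $\Phi_d=\chi_\r$ defines a bijection between $(-1,1)^d$ and $\E_d$.

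Let $\P$ denote the normalized Lebesgue measure on $\E_d$. Its description in these coordinates is known, see Jones~\cite{Jones} and Fam~\cite{Fam}.

\begin{lem}\label{l:schur}
Under $\P$, the variables $\alpha_1,\dots,\alpha_d$ are independent, and the density of $\alpha_k$ is proportional to
$(1+\alpha)^{\lfloor k/2\rfloor}(1-\alpha)^{\lfloor(k-1)/2\rfloor}$. Moreover,
\begin{equation}\label{eq:volE}
\lambda_d(\E_d)=\Big(\frac{2\pi e}{d}\Big)^{d/2}d^{\,O(1)}\,.
\end{equation}
\end{lem}

\begin{proof}
The constant term of $\Phi_k$ is $\alpha_k$. For fixed $\alpha_k$, the coefficients of $X,\dots,X^{k-1}$ in $\Phi_k$ arise from the $k-1$ non-leading coefficients of $\Phi_{k-1}$ by the map $I+\alpha_kJ$, where $J$ reverses the order of coordinates. Its determinant is $(1+\alpha_k)^{\lfloor k/2\rfloor}(1-\alpha_k)^{\lfloor(k-1)/2\rfloor}$. The Jacobian of the bijection is the product of these expressions, which proves the first statement. Integrating, we obtain
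$$
\lambda_d(\E_d)=\prod_{k=1}^d\int_{-1}^1(1-\alpha^2)^{\lfloor(k-1)/2\rfloor}\,d\alpha\,.
$$
The $k$-th factor equals $\sqrt{2\pi/k}\,\big(1+O(1/k)\big)$, and Stirling's formula gives~\eqref{eq:volE}.
\end{proof}

\section{A sufficient condition for finiteness}\label{sec:lower}

We exclude non-zero cycles by comparing their positive and negative parts in two ways. A quadratic estimate shows that the negative part is small. On the other hand, every large enough group of positive terms must be preceded by a comparable group of negative ones.

\begin{prop}\label{p:criterion}
Let $d\ge2$, $\r\in\R^d$ and $p_i=r_{d-i}$. Suppose that for some $\eta\in(0,4]$,
\begin{itemize}
\item[(i)] $0\le p_i\le\eta$ for $1\le i\le d$, and $p_i\ge\eta/4$ for $1\le i\le d/2$;
\item[(ii)] $\sum_{i=1}^dp_i\cos i\theta\ge-\frac1{13}$ for all $\theta\in\R$.
\end{itemize}
Then $\r\in\D_d^0$.
\end{prop}

\begin{proof}
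Let $P(X)=1+\sum_ip_iX^i=X^d\chi_\r(1/X)$. By (ii) and the minimum principle, ${\rm Re}\,P\ge\frac{12}{13}$ on the closed unit disc. Hence $\r\in\E_d$, and it suffices to show that every periodic integer sequence $(z_n)_{n\in\Z}$ satisfying~\eqref{eq:orbit} is zero.

Write $z_n^\pm=\max\{\pm z_n,0\}$ and $w_n=z_n+\sum_ip_iz_{n-i}\in[0,1)$. Let $\langle\cdot\rangle$ denote the mean over a period, and put $S_\pm=\langle z_n^\pm\rangle$. Parseval's identity for the discrete Fourier transform gives $\langle z_nw_n\rangle\ge\frac{12}{13}\langle z_n^2\rangle$. Since the $z_n$ are integers,
$$
\tfrac{12}{13}(S_++S_-)\le\tfrac{12}{13}\langle z_n^2\rangle\le\langle z_nw_n\rangle\le S_+\,,
$$
that is,
\begin{equation}\label{eq:energy}
12S_-\le S_+\,.
\end{equation}

Put $h=\lfloor d/2\rfloor+1$. If $z_n\ge1$, then $w_n<1$ and (i) imply
$$
\frac\eta4\Big(z_n-1+\sum_{i=1}^{h-1}z_{n-i}^+\Big)\le z_n-1+\sum_{i=1}^dp_iz_{n-i}^+
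<\sum_{i=1}^dp_iz_{n-i}^-\le\eta\sum_{i=1}^dz_{n-i}^-\,.
$$
Using integrality once more, we get
\begin{equation}\label{eq:local}
\sum_{i=0}^{h-1}z_{n-i}^+\le4\sum_{i=1}^dz_{n-i}^-\qquad\hbox{whenever }z_n\ge1\,.
\end{equation}
It follows that for every $a\in\Z$,
$$
\sum_{j=a}^{a+h-1}z_j^+\le4\sum_{j=a-d}^{a+h-2}z_j^-\,.
$$
Indeed, if the left side is non-zero, we apply~\eqref{eq:local} to the last index $n\le a+h-1$ with $z_n\ge1$. The sum on the right has $d+h-1\le3h-2$ terms. Averaging over $a$ and using~\eqref{eq:energy}, we obtain
$$
hS_+\le4(3h-2)S_-\le\big(h-\tfrac23\big)S_+\,.
$$
Thus $S_+=0$, and $S_-=0$ by~\eqref{eq:energy}.
\end{proof}

To estimate the measure of the set given by this condition, we use Vaaler's theorem~\cite{Vaaler}: the intersection of $[-1,1]^N$ with any $d$-dimensional linear subspace has $d$-dimensional volume at least $2^d$. Equivalently, every real $N\times d$ matrix $A$ of rank $d$ satisfies
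\begin{equation}\label{eq:vaaler}
\lambda_d\{\mathbf x\in\R^d\mid\|A\mathbf x\|_\infty\le1\}\ge\frac{2^d}{\sqrt{\det A^TA}}\,.
\end{equation}
Volume estimates of this kind for the coefficients of bounded trigonometric polynomials are familiar in approximation theory, where they go back to Kashin.

\begin{thm}\label{thm:lower}
For every $d\ge2$ we have $\lambda_d(\D_d^0)\ge e^{-\pi\sqrt d}\,\big(30\sqrt d\big)^{-d}$.
\end{thm}

\begin{proof}
Put $t_i=1-\frac i{d+1}$ and $\theta_j=\frac{2\pi j}{8d}$. Let $K$ be the set of $\mathbf x\in\R^d$ such that
$$
|x_i|\le\frac{t_i}{78}\quad(1\le i\le d)\,,\qquad
\Big|\sum_{i=1}^dx_i\cos i\theta_j\Big|\le\frac1{30}\quad(1\le j\le8d)\,.
$$
We claim that for $\mathbf x\in K$, the numbers $p_i=\frac{t_i}{26}+x_i$ satisfy the assumptions of Proposition~\ref{p:criterion} with $\eta=\frac2{39}$.

We have $\frac{t_i}{39}\le p_i\le\frac{2t_i}{39}$, and $t_i>\frac12$ for $i\le d/2$. This gives (i). For (ii), let $m$ be the maximum over $\theta$ of $|\sum_ix_i\cos i\theta|$. Every $\theta$ is within $\frac\pi{8d}$ of some $\theta_j$ modulo $2\pi$. Bernstein's inequality thus yields $m\le\frac1{30}+\frac\pi8m$, whence $m<\frac3{52}$. The Fej\'er kernel $1+2\sum_it_i\cos i\theta$ is non-negative, and so
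$$
\sum_{i=1}^dp_i\cos i\theta\ge-\frac1{52}-\frac3{52}=-\frac1{13}\,.
$$
This proves the claim. Consequently $\lambda_d(\D_d^0)\ge\lambda_d(K)$.

Write $K=\{\mathbf x\mid\|A\mathbf x\|_\infty\le1\}$, where $A$ has $9d$ rows. For $1\le i,k\le d$, the sum $\sum_j\cos i\theta_j\cos k\theta_j$ equals $4d$ if $i=k$, and vanishes otherwise. Hence $A^TA$ is diagonal, with entries
$$
3600d+\frac{78^2}{t_i^2}\le3600d\Big(1+\frac{4d}{(d+1-i)^2}\Big)\,,
$$
where we have used $d+1\le\frac32d$. Since
$$
\prod_{j=1}^\infty\Big(1+\frac{4d}{j^2}\Big)=\frac{\sinh(2\pi\sqrt d)}{2\pi\sqrt d}\le e^{2\pi\sqrt d}\,,
$$
the theorem follows from~\eqref{eq:vaaler}.
\end{proof}

Note that the parameters constructed here have $\sum_ir_i\ge d/78$, and need not be monotone.

\section{Contractive polynomials without positive roots}\label{sec:upper}

Denote by $\mathcal N_d$ the set of $\r\in\E_d$ for which $\chi_\r$ has no positive root. By Lemma~\ref{l:positive}, we have $\varrho_d\le\P(\mathcal N_d)$. The purpose of this section is to prove the following estimate.

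\begin{thm}\label{thm:upper}
We have $\P(\mathcal N_d)\le d^{-3/16+o(1)}$ as $d\to\infty$.
\end{thm}

The closest earlier results concern the total number of real roots of a polynomial in $\E_d$, see Akiyama and Peth\H{o}~\cite{AkiPet}, Calegari and Huang~\cite{CalHua}, and Kirschenhofer and Thuswaldner~\cite{KirThu}. Here the negative roots are unrestricted. We compare the sign of $\chi_\r$ with that of a Gaussian power series.

\subsection{Gaussian power series}

Let $g_0,g_1,\dots$ be independent standard normal variables, and put $G(x)=\sum_{j\ge0}g_jx^j$. We need the known asymptotics
\begin{equation}\label{eq:persistence}
\Pr\big(G(x)>0\hbox{ for all }x\in[0,1-1/T]\big)=T^{-3/16+o(1)}\qquad(T\to\infty)\,.
\end{equation}
The existence of a positive exponent goes back to Dembo, Poonen, Shao and Zeitouni~\cite{DPSZ}. Its value was found by Poplavskyi and Schehr~\cite{PopSch}, and a rigorous proof is given by FitzGerald, Tribe and Zaboronski~\cite{FTZ}. A standard change of measure allows us to lower the barrier slightly.

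\begin{lem}\label{l:barrier}
For fixed $\delta\in(0,1)$ and $T\to\infty$,
$$
\Pr\Big(G(x)>-\frac\delta{\sqrt{1-x}}\hbox{ for all }x\in[0,1-1/T]\Big)\le T^{-3/16+9\delta+o(1)}\,.
$$
\end{lem}

\begin{proof}
Put $c_j=4\delta/\sqrt{j+1}$ for $0\le j<\lfloor T\rfloor$, and $\psi(x)=\sum_jc_jx^j$. Let $u=\frac1{1-x}\in[1,T]$. For $0\le j<\lfloor u\rfloor$ we have $x^j\ge1/e$, and therefore
$$
\psi(x)\ge\frac{4\delta}e\sqrt{\lfloor u\rfloor}\ge\frac{4\delta}{e\sqrt2}\sqrt u\ge\frac\delta{\sqrt{1-x}}\,.
$$
Hence the event in question implies $G+\psi>0$ on $[0,1-1/T]$. Let $U$ be the event in~\eqref{eq:persistence}, and let $v=\sum_jc_j^2\le16\delta^2(1+\log T)$. By translation of the Gaussian measure and H\"older's inequality, the probability that $G+\psi>0$ on this interval equals
$$
\mathbb E\big[\mathbf 1_U\,e^{\sum_jc_jg_j-v/2}\big]\le\Pr(U)^{1-\delta}e^{v/(2\delta)}\le\Pr(U)^{1-\delta}(eT)^{8\delta}\,.
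$$
It remains to apply~\eqref{eq:persistence}.
\end{proof}

\subsection{Linearization of the Schur--Cohn recursion}

Fix $\varepsilon\in(0,\frac12)$, let $d$ be large, and put
$$
n=\lfloor d^{1-\varepsilon}\rfloor\,,\qquad T=d^{1-2\varepsilon}\,,\qquad a_k=\artanh\alpha_k\,.
$$
We work with the vector $\mathbf a=(a_{d-n+1},\dots,a_d)$. Let $\mathcal R\subset\R^n$ be the set of vectors in which, for every $l$, each sum of $l$ consecutive coordinates has modulus at most $\sqrt{l/d}\,\log d$.

Put $\sigma_k=1$ for $k$ even and $\sigma_k=0$ for $k$ odd. Let $\P'$ be the law under which the coordinates $a_k$ of $\mathbf a$ are independent and normal, with mean $\frac{\sigma_k}{k+1}$ and variance $\frac1{k+1}$.

\begin{lem}\label{l:gauss}
We have $\P(\mathbf a\notin\mathcal R)=O(1/d)$. For large $d$, every Borel set $H\subset\mathcal R$ satisfies $\P(\mathbf a\in H)\le2\,\P'(\mathbf a\in H)$.
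\end{lem}

\begin{proof}
By Lemma~\ref{l:schur}, the variables $a_k$ are independent under $\P$, with densities
$$
Z_k^{-1}e^{\sigma_ka}(\cosh a)^{-(k+1)}\,,
$$
where $Z_k$ is a normalizing constant. We use the inequalities
$$
\frac{a^2}2-\frac{a^4}{12}\le\log\cosh a\le\frac{a^2}2\,,\qquad\log\cosh a\ge\frac13\min\{a^2,|a|\}\,.
$$
The upper one gives
$$
Z_k\ge\int_\R e^{\sigma_ka-(k+1)a^2/2}\,da\ge\sqrt{\frac{2\pi}{k+1}}\,.
$$
Therefore the density of $a_k$ under $\P$ is at most $e^{(k+1)a^4/12}$ times its density under $\P'$.

Let $\mathcal C\supset\mathcal R$ be the cube given by $|a_k|\le d^{-1/2}\log d$. On $\mathcal C$, the ratio of the joint densities is at most $\exp\big(O(nd^{-1}\log^4d)\big)$, which is less than $2$ for large $d$. This proves the second statement.

For all indices concerned we have $k+1\ge d/2$. Hence
$$
\P(\mathbf a\notin\mathcal C)\le n\sqrt d\int_{|a|>d^{-1/2}\log d}e^{|a|-\frac d6\min\{a^2,|a|\}}\,da=O(1/d)\,.
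$$
Under $\P'$, a sum of $l$ consecutive coordinates is normal, with mean between $0$ and $2\sqrt{l/d}$ and variance at most $2l/d$. There are at most $n^2$ such sums, so
$$
\P'(\mathbf a\notin\mathcal R)\le2n^2e^{-(\log d-2)^2/4}=O(1/d)\,.
$$
Finally, $\P(\mathbf a\notin\mathcal R)\le\P(\mathbf a\notin\mathcal C)+2\,\P'(\mathbf a\notin\mathcal R)$.
\end{proof}

The next lemma is deterministic. Define
\begin{equation}\label{eq:gj}
g_j=\sqrt{d+1-j}\;a_{d-j}-\frac{\sigma_{d-j}}{\sqrt{d+1-j}}\,,\qquad0\le j<n\,.
\end{equation}
Under $\P'$, these are independent standard normal variables.

\begin{lem}\label{l:linear}
Let $\delta>0$, and let $d$ be sufficiently large in terms of $\varepsilon$ and $\delta$. If $\r\in\mathcal N_d$ and $\mathbf a\in\mathcal R$, then
$$
\sum_{j=0}^{n-1}g_jx^j\ge-\frac\delta{2\sqrt{1-x}}\qquad\hbox{for all }x\in[0,1-1/T]\,.
$$
\end{lem}

\begin{proof}
By continuity, we may assume $0<x\le1-1/T$. The polynomial $\Phi_k^*$ has no root in the closed unit disc and $\Phi_k^*(0)=1$, so it is positive on $[0,1]$. By~\eqref{eq:szego}, the quotients $b_k=\Phi_k(x)/\Phi_k^*(x)$ satisfy
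$$
b_0=1\,,\qquad b_k=\frac{xb_{k-1}+\alpha_k}{1+\alpha_kxb_{k-1}}\,.
$$
Thus $|b_k|<1$ for $k\ge1$. For $h_k=\artanh b_k$ and $k\ge2$, the addition formula for $\tanh$ gives
\begin{equation}\label{eq:h}
h_k=a_k+F(h_{k-1})\,,\qquad\hbox{where }\ F(h)=\artanh(x\tanh h)\,.
\end{equation}
Since $\r\in\mathcal N_d$, the monic polynomial $\Phi_d=\chi_\r$ is positive at $x$. Hence $h_d>0$.

Writing $t=\tanh h$, we have $F'(h)=x(1-t^2)/(1-x^2t^2)$. It follows that
$$
0\le F'(h)\le x\,,\qquad x-F'(h)=\frac{x(1-x^2)t^2}{1-x^2t^2}\le2(1-x)\sinh^2h\,.
$$
As $F(0)=0$ and $\sinh^2h\le\frac32h^2$ for $|h|\le1$, we obtain
\begin{equation}\label{eq:F}
|F(h)-xh|\le(1-x)|h|^3\qquad\hbox{for }|h|\le1\,.
\end{equation}

We now compare~\eqref{eq:h} with the corresponding linear recursion. Put
$$
B=\frac{\log d}{\sqrt{d(1-x)}}\le d^{-\varepsilon}\log d\,,
$$
so that $B\le1$ for large $d$. Suppose that $a_{k-l+1},\dots,a_k$ are coordinates of $\mathbf a$, and write $A_i=a_k+\cdots+a_{k-i+1}$. Summation by parts, the definition of $\mathcal R$ and Jensen's inequality give
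\begin{equation}\label{eq:abel}
\begin{aligned}
\Big|\sum_{j=0}^{l-1}a_{k-j}x^j\Big|&=(1-x)\Big|\sum_{j=0}^\infty x^jA_{\min\{j+1,l\}}\Big|\\
&\le\frac{\log d}{\sqrt d}\,(1-x)\sum_{j=0}^\infty x^j\sqrt{j+1}\le B\,.
\end{aligned}
\end{equation}
Define $y_{d-n}=0$ and $y_k=a_k+xy_{k-1}$ for $d-n<k\le d$. By~\eqref{eq:abel}, we have $|y_k|\le B$. From~\eqref{eq:h}, \eqref{eq:F} and $0\le F'\le x$, we get
$$
|h_k-y_k|\le x|h_{k-1}-y_{k-1}|+(1-x)B^3\,.
$$
For the first index $k=d-n+1$, we use instead $|h_k-y_k|=|F(h_{k-1})|\le\artanh x\le\log d$. Therefore
$$
|h_d-y_d|\le e^{-(n-1)/T}\log d+B^3=\frac{o(1)}{\sqrt{d(1-x)}}\,.
$$
Here and below, $o(1)$ is uniform in $x$ and $\r$. Since $h_d>0$, we conclude that
\begin{equation}\label{eq:y}
\sqrt d\,y_d=\sqrt d\sum_{j=0}^{n-1}a_{d-j}x^j\ge-\frac{o(1)}{\sqrt{1-x}}\,.
\end{equation}

It remains to pass to the variables~\eqref{eq:gj}. The numbers $\omega_j=\sqrt d-\sqrt{d+1-j}$, $0\le j<n$, are monotone and satisfy $|\omega_j|\le n/\sqrt d$. Another summation by parts, together with~\eqref{eq:abel}, yields
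\begin{align*}
\Big|\sqrt d\,y_d-\sum_{j=0}^{n-1}g_jx^j\Big|
&\le\Big|\sum_{j=0}^{n-1}\omega_ja_{d-j}x^j\Big|+\frac2{\sqrt d\,(1-x)}\\
&\le\Big(\frac{3n\log d}d+2\sqrt{\frac Td}\,\Big)\frac1{\sqrt{1-x}}=\frac{o(1)}{\sqrt{1-x}}\,.
\end{align*}
With~\eqref{eq:y}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix $\delta\in(0,1)$. Let $H$ be the set of $\mathbf a\in\mathcal R$ for which the conclusion of Lemma~\ref{l:linear} holds. By Lemmas~\ref{l:gauss} and~\ref{l:linear},
$$
\P(\mathcal N_d)\le2\,\P'(\mathbf a\in H)+O(1/d)\,.
$$
Under $\P'$, extend $g_0,\dots,g_{n-1}$ to an infinite sequence of independent standard normal variables. On $[0,1-1/T]$, the tail $\sum_{j\ge n}g_jx^j$ is bounded in modulus by $\sum_{j\ge n}|g_j|(1-1/T)^j$, whose expectation is at most $Te^{-n/T}$. By Markov's inequality, this bound is less than $\delta/2$ outside an event of probability $O(1/d)$. Outside that event, $\mathbf a\in H$ implies $G(x)>-\delta/\sqrt{1-x}$ on the whole interval. Lemma~\ref{l:barrier} now gives
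$$
\P(\mathcal N_d)\le d^{(1-2\varepsilon)(-3/16+9\delta)+o(1)}+O(1/d)\,.
$$
Since $\varepsilon$ and $\delta$ can be taken arbitrarily small, the proof is complete.
\end{proof}

\section{Densities of number systems}\label{sec:density}

Let us put the two estimates together.

\begin{thm}\label{thm:main}
For large $d$, we have $124^{-d}\le\varrho_d\le d^{-3/16+o(1)}$. Moreover,
$$
\frac1{30}-o(1)\le\sqrt d\;\lambda_d(\D_d^0)^{1/d}\le\sqrt{2\pi e}+o(1)\,.
$$
\end{thm}

\begin{proof}
The upper bound on $\varrho_d$ follows from Lemma~\ref{l:positive} and Theorem~\ref{thm:upper}. The other inequalities follow from Theorem~\ref{thm:lower} and~\eqref{eq:volE}, because $\varrho_d\le1$ and $30\sqrt{2\pi e}<124$.
\end{proof}

By the counting theorems of~\cite{III,IV} quoted in the introduction, this has the following meaning.

\begin{coro}
The density of CNS polynomials among monic expanding polynomials of degree $d+1$, and the density of property {\rm(F)} among Pisot numbers of degree $d+1$, both lie between $124^{-d}$ and $d^{-3/16+o(1)}$ for large $d$. In particular, they tend to zero.
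\end{coro}

Finally, let ${\rm Fin}(-\beta)$ be the set of real numbers with a finite Ito--Sadahiro expansion in base $-\beta$. Mas\'akov\'a, Pelantov\'a and V\'avra~\cite{MPV} proved that if $\beta\ge\frac12(1+\sqrt5)$ and ${\rm Fin}(-\beta)$ is a ring, then no conjugate of $\beta$ is negative. Thus Theorem~\ref{thm:upper} applies here as well.

\begin{coro}
Among Pisot numbers $\beta$ of degree $d+1$ and trace $M$, consider the proportion of those for which ${\rm Fin}(-\beta)$ is a ring. Its upper limit as $M\to\infty$ is at most $d^{-3/16+o(1)}$.
\end{coro}

\begin{proof}
Fix $d$. Monic integer polynomials of degree $d+1$ and trace $M$ are exactly the polynomials $f=X^{d+1}-M\chi_{\mathbf s}$ with $\mathbf s\in M^{-1}\Z^d$. If $\mathbf s$ lies in a fixed compact subset of $\E_d$ and $M$ is large, then by Rouch\'e's theorem $f$ has $d$ roots in the open unit disc. The remaining root is $M+O(1)$. If moreover $s_0\ne0$, then $f$ is the minimal polynomial of a Pisot number. Hence there are at least $\big(\lambda_d(\E_d)-o(1)\big)M^d$ Pisot numbers of degree $d+1$ and trace $M$.

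Conversely, the minimal polynomial of such a number factors as $f=(X-\beta)\chi_\r$ with $\r\in\E_d$. Comparison of coefficients gives $\beta=M+r_{d-1}$ and $\mathbf s=\r+O(1/M)$. If ${\rm Fin}(-\beta)$ is a ring and $M$ is large, then $\chi_\r$ has no negative root. The set of such $\r$ is bounded and semialgebraic. Its measure is $\lambda_d(\mathcal N_d)$, since the map $\chi_\r(X)\mapsto(-1)^d\chi_\r(-X)$ preserves $\E_d$ and $\lambda_d$. Its $O(1/M)$-neighbourhood therefore contains at most $\big(\lambda_d(\mathcal N_d)+o(1)\big)M^d$ points of $M^{-1}\Z^d$. So the upper limit is at most $\P(\mathcal N_d)$, and we apply Theorem~\ref{thm:upper}.
\end{proof}

\end{document}
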